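# A short proof of Panyushev's intersection theorem for abelian ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev partitioned the nonzero abelian ideals of a Borel subalgebra into classes indexed by the long positive roots, and proved that this partition is compatible with intersections. We give a short, case-free proof. It uses only textbook facts and Peterson's correspondence, which is needed to define the partition. The existence of the least and greatest member of each class is proved along the way. We also give short, case-free proofs of Panyushev's theorems on centralisers and on joins of positive roots.

## 1. Introduction

Let $\mathfrak g=\mathfrak u\oplus\mathfrak t\oplus\mathfrak u^-$ be a complex simple Lie algebra and let $\mathfrak b=\mathfrak u\oplus\mathfrak t$. Write $\Delta\supset\Delta^+\supset\Pi$ for the roots, positive roots and simple roots, $W$ for the Weyl group, and $\theta$ for the highest root. Let $\Delta_l^+$ and $\Pi_l$ be the sets of long positive and long simple roots. In the simply-laced case all roots count as long.

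An *ideal* is a subset $U\subset\Delta^+$ that is upward closed in the root order $\preccurlyeq$. The spaces $\mathfrak a_U=\bigoplus_{\gamma\in U}\mathfrak g_\gamma$ are exactly the $\mathfrak b$-stable subspaces of $\mathfrak u$. Every nonempty ideal contains $\theta$. We call $U$ *abelian* if $\mathfrak a_U$ is abelian.

Let $\widehat W$ be the affine Weyl group. It acts on the affine roots $\Delta+\mathbb Z\delta$, where $\delta$ is fixed by $\widehat W$ and orthogonal to all affine roots. The affine simple roots are $\widehat\Pi=\Pi\cup\{\alpha_0\}$ with $\alpha_0=\delta-\theta$, and $s_0=s_{\alpha_0}$. Put $N(w)=\{\beta>0: w\beta<0\}$.

*Peterson's correspondence* ([K], [CP1, Prop. 2.8]) says that a subset $I\subset\Delta^+$ is an abelian ideal if and only if $\delta-I=N(w)$ for some $w\in\widehat W$. This $w$ is unique and is denoted $w_I$. The *rootlet* of a nonempty abelian ideal is
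$$\operatorname{rt}(I)=w_I(2\delta-\theta).$$
Let $\mathfrak{Ab}_\mu$ be the set of nonempty abelian ideals with rootlet $\mu$.

**Theorem 1** (Panyushev). *The image of $\operatorname{rt}$ is $\Delta_l^+$, and each class $\mathfrak{Ab}_\mu$, $\mu\in\Delta_l^+$, has a least element $I(\mu)_{\min}$ and a greatest element $I(\mu)_{\max}$. For $\mu_1,\dots,\mu_s\in\Delta_l^+$, $s\ge1$, the following hold.*

1. *There is a least $\nu\in\Delta_l^+$ with $\nu\succcurlyeq\mu_i$ for all $i$.*
2. *If $I_i\in\mathfrak{Ab}_{\mu_i}$ for all $i$, then $\bigcap_i I_i\in\mathfrak{Ab}_\nu$.*
3. *$\bigcap_i I(\mu_i)_{\min}=I(\nu)_{\min}$ and $\bigcap_i I(\mu_i)_{\max}=I(\nu)_{\max}$.*
4. *Every $J\in\mathfrak{Ab}_\nu$ equals $\bigcap_i I_i$ for some $I_i\in\mathfrak{Ab}_{\mu_i}$.*

### Previous work

The first sentence of Theorem 1 is from [P1]. Statements 1–4 are the main theorem of [P2] (Theorem 0.1, in the stronger form of Theorems 2.1 and 2.5). Suter [S] and Cellini–Papi [CP2] also analysed the individual classes. The only proof of 1–4 that I know is the one in [P2]; the later papers [P3, P4] quote the result from there.

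That proof has three layers.

- The extreme elements of $\mathfrak{Ab}_\mu$ are shown to exist by analysing pairs of one-root extensions of an ideal and running inductions along chains of such extensions [P1, §3].
- The least elements are identified and compared [P1, §4].
- Arbitrary abelian ideals are moved from one class to another through chains of affine Weyl group elements, keeping count of dimensions [P2, Props. 1.1 and 2.3, Cor. 2.4].

### What is new

The contribution is the proof, which removes the first and third layers. Put
$$H=\{\gamma\in\Delta^+:(\gamma,\theta)>0\}.$$
We show directly that each class consists of *all* ideals, not assumed abelian, having a prescribed intersection with $H$. The theorem then reduces to identities between unions and intersections. In particular, $I(\mu)_{\max}$ is given by a formula, and statement 4 has the explicit solution $I_i=J\cup I(\mu_i)_{\min}$.

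The statements of our four lemmas are known. For Lemma 1 see [P1, p. 1897] and [P4, §1]. For Lemma 2 see [P1, Cor. 3.3] and [P2, Prop. 3.2]; the latter is deduced there from the structure theory that we avoid. Lemmas 3 and 4 condense [P1, §4], from which we take the elements $v_\mu s_0$; see also [S, §3]. All four lemmas are proved in full below.

The proof of Theorem 1 is Section 3. Sections 4 and 5 treat further theorems of [P2] and are not needed for it.

## 2. Standard facts

If $\mu$ is a long root and $\gamma\ne\pm\mu$ is a root, then $(\gamma,\mu^\vee)\in\{0,\pm1\}$. The root $\theta$ is long and dominant [B, VI, §1]. Hence $H$ is an ideal,
$$H^\circ:=H\setminus\{\theta\}=\{\gamma\in\Delta:(\gamma,\theta^\vee)=1\},$$
and $\gamma\mapsto\theta-\gamma=-s_\theta\gamma$ is an order-reversing involution of $H^\circ$.

For affine roots, $x\preccurlyeq y$ means that $y-x$ is a nonnegative integer combination of $\widehat\Pi$. On $\Delta$ this is the usual order.

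We use the following general properties of inversion sets in Coxeter groups [BB, §§3.1, 4.4].

- **(N1)** Let $\alpha\in\widehat\Pi$. If $w^{-1}\alpha>0$, then $N(s_\alpha w)=N(w)\sqcup\{w^{-1}\alpha\}$. If $w\alpha>0$, then $N(ws_\alpha)=\{\alpha\}\sqcup s_\alpha N(w)$.
- **(N2)** $N(w)$ determines $w$. If $N(w')=N(w)\sqcup\{\beta\}$, then $\alpha=w\beta$ lies in $\widehat\Pi$ and $w'=s_\alpha w$.
- **(N3)** $w$ lies in the parabolic subgroup $W$ if and only if $N(w)\subset\Delta^+$.

## 3. Proof of Theorem 1

**Lemma 1.** *For ideals $U,U'$, we have $[\mathfrak a_U,\mathfrak a_{U'}]\neq0$ if and only if $\theta-\gamma\in U'$ for some $\gamma\in U\cap H^\circ$. In particular, $U$ is abelian if and only if $U\cap H$ is abelian.*

*Proof.* The bracket is a $\mathfrak b$-stable subspace of $\mathfrak u$. It is therefore nonzero exactly when it contains $\mathfrak g_\theta$, that is, when $\theta=\gamma+\gamma'$ with $\gamma\in U$ and $\gamma'\in U'$. Pairing with $\theta^\vee$ shows that such $\gamma,\gamma'$ lie in $H^\circ$. ∎

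**Lemma 2.** *If $I\subset J$ are nonempty abelian ideals, then $\operatorname{rt}(J)\preccurlyeq\operatorname{rt}(I)$. Moreover, $\operatorname{rt}(J)=\operatorname{rt}(J\cap H)$.*

*Proof.* Add the roots of $J\setminus I$ to $I$ in order of decreasing height. Every intermediate set is an abelian ideal. By (N2), a step from $L$ to $L\cup\{\gamma\}$ replaces $\operatorname{rt}(L)$ by $s_\alpha\operatorname{rt}(L)$, where $\alpha=w_L(\delta-\gamma)\in\widehat\Pi$. Now
$$(\operatorname{rt}(L),\alpha)=(2\delta-\theta,\delta-\gamma)=(\theta,\gamma).$$
So the step lowers the rootlet if $\gamma\in H$, and leaves it unchanged otherwise. For the second claim take $I=J\cap H$. ∎

**Lemma 3.** *For each $\mu\in\Delta_l^+$ there is a unique $v_\mu\in W$ with $v_\mu\theta=\mu$ and $N(v_\mu)\subset H^\circ$. If $\lambda\preccurlyeq\mu$ in $\Delta_l^+$, then $N(v_\mu)\subset N(v_\lambda)$.*

*Proof.* Suppose $v$ has the two properties, and let $\beta\in\Delta^+$. We have $(v^{-1}\beta,\theta)=(\beta,\mu)$. If this number is nonzero, its sign is the sign of $v^{-1}\beta$. If it is zero, then $v^{-1}\beta>0$, because $v$ preserves the signs of roots orthogonal to $\theta$. So $\mu$ determines $N(v^{-1})$, and hence $v$.

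Now suppose that $v_\mu$ exists and that $\lambda\prec\mu$ in $\Delta_l^+$. Since $\lambda$ and $\mu$ have equal length,
$$\mu^\vee-\lambda^\vee=\sum_{\alpha\in\Pi}c_\alpha\alpha^\vee\ \text{ with } c_\alpha\in\mathbb Z_{\ge0},\qquad\text{and}\qquad(\mu,\mu^\vee-\lambda^\vee)>0.$$
Choose $\alpha$ with $c_\alpha\ge1$ and $(\mu,\alpha)>0$. As $\mu\succ\lambda$ is not simple, $(\alpha,\mu^\vee)=1$. Thus $\mu'=s_\alpha\mu$ has coroot $\mu^\vee-\alpha^\vee$, so $\lambda\preccurlyeq\mu'\prec\mu$. Also $(v_\mu^{-1}\alpha,\theta^\vee)=1$, so (N1) gives
$$N(s_\alpha v_\mu)=N(v_\mu)\sqcup\{v_\mu^{-1}\alpha\}\subset H^\circ .$$
Hence $v_{\mu'}=s_\alpha v_\mu$ exists. Repeating this step until we reach $\lambda$ shows that $v_\lambda$ exists and $N(v_\mu)\subset N(v_\lambda)$. Starting from $v_\theta=1$ gives existence for every long positive root. ∎

**Lemma 4.** *The nonempty abelian ideals contained in $H$ are exactly the sets*
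$$K_\mu=\{\theta\}\cup\bigl(\theta-N(v_\mu)\bigr),\qquad\mu\in\Delta_l^+.$$
*We have $\operatorname{rt}(K_\mu)=\mu$, and $K_\mu\subset K_\lambda$ if and only if $\lambda\preccurlyeq\mu$.*

*Proof.* For $\beta\in H^\circ$ we have $s_0\beta=\beta+\alpha_0=\delta-(\theta-\beta)$. So (N1) gives $N(v_\mu s_0)=\delta-K_\mu$. Thus $K_\mu$ is an abelian ideal with $w_{K_\mu}=v_\mu s_0$, and its rootlet is $v_\mu s_0(2\delta-\theta)=v_\mu\theta=\mu$.

Conversely, let $K\subset H$ be a nonempty abelian ideal. Then $\alpha_0\in N(w_K)$, so $v=w_Ks_0$ satisfies $v\alpha_0>0$. By (N1),
$$N(v)=\theta-(K\setminus\{\theta\})\subset H^\circ.$$
Hence $v\in W$ by (N3), and $\mu=v\theta$ is positive because $\theta\notin N(v)$. So $v=v_\mu$ and $K=K_\mu$.

In the last assertion, "if" is Lemma 3 and "only if" is Lemma 2. ∎

**Proof of Theorem 1.** By Lemmas 1, 2 and 4, the image of $\operatorname{rt}$ is $\Delta_l^+$, and
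$$\mathfrak{Ab}_\mu=\{\text{ideals }U\subset\Delta^+ :\ U\cap H=K_\mu\}.\tag{1}$$
The least element of this set is $K_\mu$. Its greatest element is
$$M_\mu=\{\gamma\in\Delta^+:\ \text{every }\eta\in H\text{ with }\eta\succcurlyeq\gamma\text{ lies in }K_\mu\}.\tag{2}$$
Indeed, $M_\mu$ is an ideal, it meets $H$ in $K_\mu$, and it contains every $U$ in (1).

The set $\bigcap_iK_{\mu_i}$ is an abelian ideal in $H$ containing $\theta$. By Lemma 4 there is $\nu\in\Delta_l^+$ with
$$\bigcap_iK_{\mu_i}=K_\nu.\tag{3}$$

1. By Lemma 4 and (3), a root $\lambda\in\Delta_l^+$ lies above all the $\mu_i$ if and only if $K_\lambda\subset K_\nu$, that is, $\lambda\succcurlyeq\nu$.
2. By (1) and (3), the ideal $\bigcap_iI_i$ meets $H$ in $K_\nu$, so it lies in $\mathfrak{Ab}_\nu$.
3. The first equality is (3). The second follows from (2) and (3).
4. Put $I_i=J\cup K_{\mu_i}$. This ideal meets $H$ in $K_\nu\cup K_{\mu_i}=K_{\mu_i}$, so it lies in $\mathfrak{Ab}_{\mu_i}$ by (1). Finally, $\bigcap_iI_i=J\cup K_\nu=J$. ∎

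## 4. Centralisers

The same description gives Theorems 0.3 and 0.4 of [P2]. In the non-simply-laced case, the original proof of Theorem 0.3 relies on properties of the root $\lfloor\theta/2\rfloor$ that are checked there by inspection. These are not needed here. (Theorem 0.2 of [P2] is already deduced there in a few lines from $w_{K_\mu}=v_\mu s_0$, and we do not repeat it.)

**Theorem 2** (Panyushev).

(a) *Let $I\in\mathfrak{Ab}_\mu$. The centraliser $\mathfrak z_{\mathfrak g}(\mathfrak a_I)$ is an abelian ideal of $\mathfrak b$ if and only if $\mu\in\Pi_l$, and it then equals $\mathfrak a_{M_\mu}$. In particular, $\mathfrak a_I$ is its own centraliser if and only if $I$ is a maximal abelian ideal.*

(b) *If $\operatorname{rk}\mathfrak g\ge2$ and $\mu\in\Pi_l$, then $\gamma\mapsto\theta-\gamma$ maps the minimal elements of $K_\mu$ bijectively onto the maximal elements of $\Delta^+\setminus M_\mu$.*

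*Proof.* Write $K=K_\mu$, $K^\circ=K\setminus\{\theta\}$ and $K^*=H\setminus(\theta-K^\circ)$. Since $\theta-K^\circ$ is downward closed in $H$, the set $K^*$ is an ideal. It contains every abelian ideal lying between $K$ and $H$, including $K$ itself. The set $K^*\setminus K$ is stable under $\gamma\mapsto\theta-\gamma$.

If $\gamma$ is maximal in $K^*\setminus K$, then $K\cup\{\gamma\}$ is an ideal, and it is abelian by Lemma 1. So $K^*=K$ if and only if $K$ is maximal among the abelian ideals in $H$. By Lemma 4, this means that $\mu$ is minimal in $\Delta_l^+$. Every non-simple positive root is taken to a smaller positive root by some simple reflection. Therefore
$$K^*=K\iff\mu\in\Pi_l.$$

(a) Put $\mathfrak c=\mathfrak z_{\mathfrak g}(\mathfrak a_I)$. By Lemma 1, an ideal $U$ satisfies $\mathfrak a_U\subset\mathfrak c$ if and only if $U\cap H\subset K^*$.

If $\mu\notin\Pi_l$, then $K^*$ contains a pair $\gamma,\theta-\gamma$. So $\mathfrak c\supset\mathfrak a_{K^*}$ is not abelian.

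If $\mu\in\Pi_l$, then $H=K\sqcup(\theta-K^\circ)$, so $K$ and $H$ have the same span. This span is stable under reflections in roots of $H$. It is also stable under reflections in roots orthogonal to $\theta$, since these permute $H$. By irreducibility it is the whole space, and hence $\mathfrak c\cap\mathfrak t=0$.

The space $\mathfrak c$ is $\mathfrak b$-stable. It contains no $\mathfrak g_{-\gamma}$ with $\gamma>0$, since it would then contain $[\mathfrak g_\gamma,\mathfrak g_{-\gamma}]\subset\mathfrak t$. Thus $\mathfrak c=\mathfrak a_U$ for an ideal $U$ with $U\cap H\subset K$, and $U\subset M_\mu$ by (2). The reverse inclusion holds because $M_\mu$ is abelian and contains $I$.

So the self-centralising abelian ideals are the $M_\alpha$ with $\alpha\in\Pi_l$, and these are necessarily maximal. By (2) and Lemma 4, every abelian ideal is contained in one of them.

(b) By (2), $\Delta^+\setminus M_\mu$ is the downward closure of $H\setminus K=\theta-K^\circ$. Its maximal elements are therefore the roots $\theta-\gamma$ with $\gamma$ minimal in $K^\circ$. Since $\mu\ne\theta$, the set $K^\circ$ is nonempty and has the same minimal elements as $K$. ∎

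## 5. Joins of arbitrary positive roots

Theorem A.1 of [P2] gives the join of any two positive roots. Its proof uses Kostant's irreducibility theorem for modules over Levi subalgebras, and a case analysis of root lengths. The argument of Newman's diamond lemma [N] replaces both.

**Theorem 3** (Panyushev). *Let $\eta,\beta\in\Delta^+$, and let $S$ be the smallest connected subset of the Dynkin tree containing both supports. Let $m$ be the coefficientwise maximum of $\eta$, $\beta$ and $\sum_{\alpha\in S}\alpha$. Then $m$ is a root, and it is the least upper bound of $\eta$ and $\beta$ in $\Delta^+$.*

This covers both cases of the formula in [P2].

*Proof.* Roots have connected support, so every root above $\eta$ and $\beta$ is above $m$. It remains to show that $m$ is a root.

We first prove the known diamond property (see [P4, Lemma 2.2]): if $\alpha\ne\alpha'$ are simple and $\gamma,\gamma+\alpha,\gamma+\alpha'\in\Delta^+$, then $\gamma+\alpha+\alpha'\in\Delta^+$. The root vectors $e_{\alpha'}$ and $e_{-\alpha}$ commute, so
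$$[e_{-\alpha},[e_{\alpha'},e_{\gamma+\alpha}]]=[e_{\alpha'},[e_{-\alpha},e_{\gamma+\alpha}]]\ne0.$$
Hence $[e_{\alpha'},e_{\gamma+\alpha}]\ne0$, as required.

Let $D=\{\gamma\in\Delta^+:\gamma\preccurlyeq m\}$. Starting from $\gamma\in D$, add simple roots one at a time, staying in $D$, for as long as possible. The endpoint $T(\gamma)$ does not depend on the choices. This follows by downward induction on height, because two different first steps $\gamma+\alpha$ and $\gamma+\alpha'$ have the common successor $\gamma+\alpha+\alpha'\in D$. In particular, a step does not change $T$.

Every $\gamma\in D$ is reached by such steps from a simple root in $S$. Adjacent roots $\alpha,\alpha'\in S$ have the common successor $\alpha+\alpha'\in D$. Since $S$ is connected, $T$ is constant on $D$. Its value lies in $D$ and is above $\eta$, $\beta$ and every $\alpha\in S$. It therefore equals $m$. ∎

## References

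- **[B]** N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.
- **[BB]** A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- **[CP1]** P. Cellini and P. Papi, ad-nilpotent ideals of a Borel subalgebra, *J. Algebra* 225 (2000), 130–141.
- **[CP2]** P. Cellini and P. Papi, Abelian ideals of Borel subalgebras and affine Weyl groups, *Adv. Math.* 187 (2004), 320–361.
- **[K]** B. Kostant, The set of abelian ideals of a Borel subalgebra, Cartan decompositions, and discrete series representations, *Int. Math. Res. Not.* 1998, no. 5, 225–252.
- **[N]** M. H. A. Newman, On theories with a combinatorial definition of "equivalence", *Ann. of Math.* 43 (1942), 223–243.
- **[P1]** D. I. Panyushev, Abelian ideals of a Borel subalgebra and long positive roots, *Int. Math. Res. Not.* 2003, no. 35, 1889–1913; arXiv:math/0210428.
- **[P2]** D. I. Panyushev, Abelian ideals of a Borel subalgebra and root systems, *J. Eur. Math. Soc.* 16 (2014), 2693–2708; arXiv:1205.5983.
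- **[P3]** D. I. Panyushev, Abelian ideals and amazing roots, arXiv:1711.04129.
- **[P4]** D. I. Panyushev, Abelian ideals of a Borel subalgebra and root systems, II, arXiv:1805.02057.
- **[S]** R. Suter, Abelian ideals in a Borel subalgebra of a complex simple Lie algebra, *Invent. Math.* 156 (2004), 175–221; section numbers refer to arXiv:math/0210463.
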